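# Fuss–Catalan and Raney distributions from partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penson and Życzkowski expressed the densities whose moments are the Fuss–Catalan and Raney numbers as finite sums of hypergeometric functions. We give a short real-variable proof of their theorem. A Raney number divided by a shifted binomial coefficient is a rational function of its index. Its partial fraction decomposition yields the density as the shift tends to infinity. Positivity follows because the coefficients of the resulting series add up to zero and change sign once. The argument needs no contour integral, inversion theorem or Meijer $G$-function.

## I. Introduction

The squared singular values of a product of $s$ independent square Ginibre matrices, suitably rescaled, have a limiting density $P_s(x)$ whose moments are the Fuss–Catalan numbers [1]. The case $s=1$ is the Marchenko–Pastur law. Młotkowski [2] used free probability to show that the more general Raney numbers $R_{p,r}(n)$ are also moments of a probability measure when $p\ge1$ and $0<r\le p$. The bound $r\le p$ is sharp [3].

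Penson and Życzkowski [4] found the corresponding densities $P_s$ and $W_{p,r}$ for integer parameters. They factor the moments by the Gauss multiplication formula, identify the inverse Mellin transform as a Meijer $G$-function, and quote the expansion of this function into hypergeometric series. That expansion, known as Slater's theorem, rests on moving a contour across infinitely many poles. Positivity is proved separately, by Mellin convolution of beta densities. The method was extended to rational $p$ in [5] and is explained for general products of beta variables in [6].

Other approaches start from the algebraic equation satisfied by the generating function. Forrester and Liu [7], building on work of Biane, Haagerup–Möller and Neuschel, identify its boundary values on the cut and obtain a trigonometric parametrization of $W_{p,r}$ by Stieltjes inversion. Liu and Pego [8] deduce positivity from the theory of Pick functions. Both routes involve analytic continuation, and a further expansion is needed to reach the hypergeometric formulae.

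Closest to the present note is the work of Hasebe and Kuznetsov [9] on free stable laws. Their series for the positive law of index $1/p$ becomes, under $x\mapsto1/x$, the case $r=1$ of the series (10) below, and we estimate its coefficients as they do. They derive it by Mellin inversion and a shift of the contour.

Our aim is to prove the full theorem of [4] from the partial fractions of a rational function, using only the elementary properties of the gamma function on the real line. In Sec. II we solve the moment problem and obtain the formula for $P_s$. The formula for $W_{p,r}$ is read off in Sec. III. Appendix A lists the standard facts used, and Appendix B proves positivity. Appendix C converts our coefficients to the notation of [4], and Appendix D adds an extension to real parameters.

## II. Fuss–Catalan distributions

Fix an integer $s\ge1$ and put $p=s+1$ and $K=p^p/s^s$. The Fuss–Catalan numbers are

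$$
FC_s(n)=\frac1{sn+1}\binom{pn}{n},\qquad n=0,1,\dots, \tag{1}
$$

and we seek a density satisfying

$$
\int_0^K x^nP_s(x)\,dx=FC_s(n),\qquad n=0,1,\dots \tag{2}
$$

By the Weierstrass approximation theorem, a moment problem on $[0,K]$ has at most one solution, even among finite signed measures.

It costs nothing to carry along a second integer $r\ge1$, which will be needed in Sec. III. For real $z$ let

$$
R(z)=\frac{r\,\Gamma(pz+r)}{\Gamma(z+1)\,\Gamma(sz+r+1)}. \tag{3}
$$

If $r=1$, then $R(n)=FC_s(n)$. The numerator has poles at $z=-a_k$, where $a_k=(r+k)/p$ and $k=0,1,\dots$. Note that $sa_k-r=k-a_k$. By (A1),

$$
c_k:=\lim_{z\to-a_k}(z+a_k)R(z)
=\frac rp\,\frac{(-1)^k}{k!\,\Gamma(1-a_k)\,\Gamma(1+a_k-k)}. \tag{4}
$$

Thus $c_k=0$ when $a_k$ is an integer. Otherwise the reflection formula (A2), applied to both gamma functions, gives

$$
c_k=-\frac{r\sin^2(\pi a_k)}{p\,\pi^2}\;
\frac{\Gamma(a_k)\,\Gamma(sa_k-r)}{\Gamma(pa_k-r+1)}. \tag{5}
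$$

Stirling's formula (A3) therefore shows that

$$
d_k:=c_kK^{a_k}=O(k^{-3/2}),\qquad\text{so}\quad\sum_{k}|d_k|<\infty. \tag{6}
$$

The key step is to divide $R$ by a shift of the binomial coefficient

$$
B(t)=\binom{pt}{t}=\frac{\Gamma(pt+1)}{\Gamma(t+1)\,\Gamma(st+1)}.
$$

For any integer $N\ge r$ the gamma functions cancel in pairs:

$$
\frac{R(z)}{B(z+N)}
=r\,\frac{(z+1)_N\,(sz+r+1)_{sN-r}}{(pz+r)_{pN-r+1}}, \tag{7}
$$

where $(u)_m=u(u+1)\cdots(u+m-1)$. The numerator is a polynomial of degree $pN-r$. The denominator has degree one higher, and its zeros are the distinct points $-a_k$ with $a_k\le N$. Hence (7) is a linear combination of the corresponding fractions $1/(z+a_k)$.

Since $B$ is continuous and positive on $(-1/p,\infty)$, the definition (4) shows that the coefficient of $1/(z+a_k)$ is $c_k/B(N-a_k)$. In terms of $b(t)=K^{-t}B(t)$, the decomposition reads

$$
K^{-z}R(z)=\sum_{k:\;a_k\le N}\frac{d_k}{z+a_k}\;\frac{b(N+z)}{b(N-a_k)}. \tag{8}
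$$

Now fix $z>-r/p$ and let $N\to\infty$. The function $\sqrt{1+t}\;b(t)$ is continuous and positive on $[0,\infty)$, and by (A3) it has a finite positive limit at infinity. It therefore lies between two positive constants. Consequently the last quotient in (8) tends to $1$ for each $k$. It is also at most a constant times $\sqrt{(1+N)/(1+N+z)}$, so it is bounded uniformly in $k$ and $N$. By (6) and dominated convergence,

$$
K^{-z}R(z)=\sum_{k=0}^\infty\frac{d_k}{z+a_k}. \tag{9}
$$

We have $K^zd_k/(z+a_k)=c_k\int_0^Kx^{z+a_k-1}dx$, and (6) allows the sum and the integral to be exchanged. Thus, for every $z>-r/p$,

$$
\int_0^Kx^z\,W_{p,r}(x)\,dx=R(z),\qquad
W_{p,r}(x):=\sum_{k=0}^\infty c_k\,x^{a_k-1}. \tag{10}
$$

The series converges absolutely for $0<x\le K$. In particular, $P_s=W_{s+1,1}$ solves (2).

It remains to rewrite this series. Since $1/\Gamma(1-a)=\Gamma(1+a)\sin(\pi a)/(\pi a)$, the coefficients (4) are elementary:

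$$
c_k=(-1)^k\,\frac{r}{r+k}\binom{a_k}{k}\frac{\sin\pi a_k}{\pi}. \tag{11}
$$

Sort the terms by the residue of $k$ modulo $p$. Write $k=j-1+pn$ with $1\le j\le p$ and $n\ge0$, so that $a_k=\gamma_j+n$ with $\gamma_j=(r-1+j)/p$. From (4) and $\Gamma(u+1)=u\Gamma(u)$ we get

$$
c_{k+p}=c_k\,\frac{a_k\,(sa_k-r)_s}{(k+1)_p}
=\frac{c_k}{K}\;
\frac{(n+\gamma_j)\prod_{i=0}^{s-1}\bigl(n+\gamma_j+\frac{i-r}{s}\bigr)}
{\prod_{i=1}^{p}\bigl(n+1+\frac{j-i}{p}\bigr)}. \tag{12}
$$

The factor with $i=j$ in the denominator is $n+1$. Each residue class therefore sums to $c_{j-1}x^{\gamma_j-1}$ times a hypergeometric series (A4) in $x/K$, whose parameters are displayed in (12).

For $r=1$ the class $j=p$ vanishes, because $\gamma_p=1$. In the other classes the factor $n+\gamma_j$ cancels the factor with $i=p$ in the denominator. Replacing $i$ by $s-i$ in the numerator, we arrive at the first main formula of [4]:

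$$
P_s(x)=\sum_{j=1}^s\Lambda_{j,s}\,x^{\frac{j}{s+1}-1}\;
{}_sF_{s-1}\!\left(
\begin{matrix}
\bigl\{1-\frac{1+i}{s}+\frac{j}{s+1}\bigr\}_{i=1}^{s}\\[3pt]
\bigl\{1+\frac{j-i}{s+1}\bigr\}_{i=1,\;i\ne j}^{s}
\end{matrix}
;\;\frac{s^s\,x}{(s+1)^{s+1}}\right), \tag{13}
$$

where

$$
\Lambda_{j,s}=\frac{(-1)^{j-1}}{\pi j}\binom{j/(s+1)}{j-1}\sin\frac{\pi j}{s+1}. \tag{14}
$$

Appendix B shows that $P_s>0$ on $(0,K)$.

For $s=1$, Eq. (13) gives the Marchenko–Pastur density $\sqrt{1-x/4}\,/(\pi\sqrt x)$. For $s=2$ the coefficients are $\sqrt3/(2\pi)$ and $-\sqrt3/(6\pi)$. For $s=3$ they are $1/(\sqrt2\,\pi)$, $-1/(4\pi)$ and $-\sqrt2/(64\pi)$. These values agree with [4].

## III. Raney distributions

For integers $p\ge2$ and $r\ge1$, the Raney numbers

$$
R_{p,r}(n)=\frac{r}{pn+r}\binom{pn+r}{n},\qquad n=0,1,\dots, \tag{15}
$$

are the values $R(n)$ of (3) with $s=p-1$. By (10), the function $W_{p,r}$ is the unique solution of their moment problem on $[0,K]$. Equation (12) gives at once the second main formula of [4]:

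$$
W_{p,r}(x)=\sum_{j=1}^p\Omega(p,r;j)\,x^{\gamma_j-1}\;
{}_pF_{p-1}\!\left(
\begin{matrix}
\gamma_j,\ \bigl\{\gamma_j+\frac{i-r}{p-1}\bigr\}_{i=0}^{p-2}\\[3pt]
\bigl\{1+\frac{j-i}{p}\bigr\}_{i=1,\;i\ne j}^{p}
\end{matrix}
;\;\frac{(p-1)^{p-1}x}{p^p}\right), \tag{16}
$$

where $\gamma_j=(r-1+j)/p$ and

$$
\Omega(p,r;j)=c_{j-1}=\frac{(-1)^{j-1}\,r}{\pi\,(r-1+j)}\binom{\gamma_j}{j-1}\sin\pi\gamma_j. \tag{17}
$$

By Appendix B, $W_{p,r}$ is a probability density with support $[0,K]$ if $r\le p$, and it takes negative values if $r>p$.

When $r\le p$, the term with $j=p+1-r$ vanishes. In every other term the upper parameter $\gamma_j$ cancels the lower parameter with $i=p+1-r$. The sum then consists of $p-1$ functions of type ${}_{p-1}F_{p-2}$. For example, $W_{2,2}(x)=\sqrt{x(4-x)}/(2\pi)$ is the semicircle law, and the two surviving coefficients of $W_{3,2}$ are $\sqrt3/(2\pi)$ and $-\sqrt3/(18\pi)$. Uniqueness and the identity $R_{p,p}(n)=R_{p,1}(n+1)$ also give $W_{p,p}(x)=xP_{p-1}(x)$.

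## IV. Concluding remarks

The moments, the support, the hypergeometric form and the positivity of the densities all come from the one finite identity (8). So does their behaviour as $x\to0$, which is given by the first nonzero term of (10):

$$
W_{p,r}(x)\sim
\begin{cases}
\pi^{-1}\sin(\pi r/p)\;x^{r/p-1}, & r<p,\\[2pt]
\pi^{-1}\sin(\pi/p)\;x^{1/p}, & r=p.
\end{cases} \tag{18}
$$

The exponents appear in [4] and the constants in [7].

Two steps account for the simplification. Equations (7)–(9) replace Mellin inversion, the Meijer function and Slater's theorem. Equation (B1) replaces the beta convolutions of [4,5] and the analytic continuation of [7,8].

Both devices are classical in kind. Passing to the limit in a finite partial fraction decomposition is the old elementary route to Euler's expansion of the cotangent. The argument behind (B1) is that of Descartes' rule of signs in the case of one sign change. To our knowledge, neither the rational quotient (7) nor the positive expansion (B1) has been used for these distributions before.

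## Appendix A: Standard facts on special functions

Besides $\Gamma(u+1)=u\Gamma(u)$, we use the behaviour at the poles and the reflection formula:

$$
\lim_{u\to-k}(u+k)\Gamma(u)=\frac{(-1)^k}{k!},\qquad k=0,1,\dots, \tag{A1}
$$

$$
\Gamma(u)\Gamma(1-u)=\frac{\pi}{\sin\pi u}. \tag{A2}
$$

As usual, $1/\Gamma$ is the continuous function that vanishes at $0,-1,-2,\dots$.

Stirling's formula states that $\Gamma(t+u)\sim\sqrt{2\pi}\,t^{t+u-1/2}e^{-t}$ as $t\to+\infty$, uniformly for bounded real $u$. Since $p=s+1$, it gives

$$
\frac{\Gamma(pt+u)}{\Gamma(t+v)\,\Gamma(st+w)}
\sim\frac{p^{u-1/2}}{\sqrt{2\pi}\;s^{w-1/2}}\;K^t\,t^{\,u-v-w+1/2}. \tag{A3}
$$

The exponent of $t$ is $-3/2$ for $R(t)$ and $-1/2$ for $B(t)$. It is $3/2$ for the reciprocal of the gamma quotient in (5), with $t=a_k$.

The hypergeometric series with upper parameters $u_1,\dots,u_q$ and lower parameters $v_1,\dots,v_{q-1}$ is ${}_qF_{q-1}=\sum_{n\ge0}h_ny^n$, where

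$$
h_0=1,\qquad
h_{n+1}=h_n\,\frac{(n+u_1)\cdots(n+u_q)}{(n+1)(n+v_1)\cdots(n+v_{q-1})}. \tag{A4}
$$

All of this can be found in [10].

## Appendix B: The sign of $P_s(x)$ and $W_{p,r}(x)$

Multiply (9) by $z$ and let $z\to\infty$. The left side is $O(z^{-1/2})$ by (A3), so (6) and dominated convergence give $\sum_kd_k=0$. With $y=x/K\in(0,1)$ we may therefore write

$$
x\,W_{p,r}(x)=\sum_{k=0}^\infty d_k\,y^{a_k}
=\sum_{k=0}^\infty d_k\,\bigl(y^{a_k}-y^{r/s}\bigr). \tag{B1}
$$

Let $r\le p$. The terms with integer $a_k$ vanish. For any other term, the number $u=sa_k-r=k-a_k$ is not an integer, and $u\ge sa_0-r=-r/p\ge-1$. Hence $\Gamma(u)=\Gamma(u+1)/u$ has the sign of $u$.

By (5), $d_k$ then has the sign of $r/s-a_k$. So does $y^{a_k}-y^{r/s}$, and the corresponding term of the last sum in (B1) is strictly positive. Such terms exist, since $a_0$ and $a_1$ cannot both be integers. This proves that $W_{p,r}>0$ on $(0,K)$.

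Let $r>p$. Then $z=-1$ is allowed in (10), and $R(-1)=0$ because of the factor $1/\Gamma(z+1)$. Thus

$$
\int_0^K x^{-1}W_{p,r}(x)\,dx=0,\qquad\int_0^K W_{p,r}(x)\,dx=1,
$$

so $W_{p,r}$ takes both signs.

## Appendix C: Relation between the two forms of the coefficients

In [4] the constants (14) and (17) are written as products of gamma functions. To compare the two forms, put $\beta_i=\gamma_i-1$ for $1\le i\le p$, $\alpha_1=0$, and $\alpha_i=(r-p+i)/s$ for $2\le i\le p$. The upper parameters in (16) are then the numbers $1+\beta_j-\alpha_i$, as in [4].

The Gauss formula $\Gamma(mu)=(2\pi)^{(1-m)/2}m^{mu-1/2}\prod_{i=0}^{m-1}\Gamma(u+i/m)$, used with $m=p$ and $m=s$, turns (3) into

$$
R(\sigma-1)=A\,K^\sigma\prod_{i=1}^p\frac{\Gamma(\sigma+\beta_i)}{\Gamma(\sigma+\alpha_i)},
\qquad A=\frac{r}{\sqrt{2\pi}}\,\frac{p^{\,r-p-1/2}}{s^{\,r-p+3/2}}. \tag{C1}
$$

Multiply by $\sigma+\beta_j$ and let $\sigma\to-\beta_j$. By the definition (4),

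$$
\Omega(p,r;j)=A\,K^{-\beta_j}\;
\frac{\prod_{i=1,\,i\ne j}^{p}\Gamma\bigl(\frac{i-j}{p}\bigr)}{\prod_{i=1}^p\Gamma(\alpha_i-\beta_j)}. \tag{C2}
$$

For $r=1$ and $j\le s$, the factor $\Gamma(1-j/p)$ cancels and leaves

$$
\Lambda_{j,s}=s^{-3/2}\sqrt{\frac{p}{2\pi}}\;\Bigl(\frac{s^{s/p}}{p}\Bigr)^{j}\;
\frac{\prod_{i=1,\,i\ne j}^{s}\Gamma\bigl(\frac{i-j}{p}\bigr)}
{\prod_{i=1}^s\Gamma\bigl(\frac{i+1}{s}-\frac jp\bigr)}. \tag{C3}
$$

These are exactly the expressions of [4].

The intermediate Meijer representation of [4] also follows. Both sides of the moment identity (10) are analytic for $\operatorname{Re}z>-r/p$, so (C1) is the Mellin transform of $W_{p,r}$ extended by zero. With the $G$-function defined as an inverse Mellin transform, as it is in [4], this says that $W_{p,r}(x)=A\,G^{p,0}_{p,p}(x/K\mid\alpha;\beta)$.

## Appendix D: Real values of the parameters

This extension is not needed for the theorem of [4]. Let $p>1$ and $r>0$ be real, and put $s=p-1$. The proofs of (10), (11) and Appendix B use the integrality of $p$ and $r$ only through (7).

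For a large integer $N$, choose $\theta\in[0,1)$ so that $M=sN-r+\theta$ is a nonnegative integer. Replace $B$ by $B_\theta(t)=\binom{pt+\theta}{t}$. Then

$$
\frac{R(z)}{B_\theta(z+N)}=r\,\frac{(z+1)_N\,(sz+r+1)_M}{(pz+r)_{N+M+1}}. \tag{D1}
$$

Hence (8) holds with $b_\theta(t)=K^{-t}B_\theta(t)$ in place of $b$, the sum now running over $a_k\le N+\theta/p$.

The function $\sqrt{1+t}\;b_\theta(t)$ is positive and jointly continuous for $0\le\theta\le1$ and $t\ge-\theta/p$. By (A3), it tends to $(p/s)^{\theta+1/2}/\sqrt{2\pi}$ as $t\to\infty$, uniformly in $\theta$. The quotients in (8) are therefore again uniformly bounded and tend to $1$, and (9) follows.

Thus the series (10) has the moments (15) for all real $p>1$ and $r>0$, and it is positive on $(0,K)$ exactly when $r\le p$. In this range we recover the criterion of [2,3,8].
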